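\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\de{\partial}
\def\MM{\mathcal M}
\def\one{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theor}[lem]{Theorem}

\title{Sharp error bounds and exterior initial mass in the strong confinement limit of a nonlinear Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of the error made when the no-flux boundary condition for a nonlinear nonlocal Fokker--Planck equation is replaced by a confining potential $V$ in the whole space. For non-degenerate diffusion and bounded data, the $L^1$ error is comparable to a capacity of the domain with weight $e^{-V}$, whatever the shape of $V\ge0$. A second argument, based on truncated free energies, gives convergence for degenerate diffusion and arbitrary integrable data. We use it to settle a conjecture of Alasio, Bruna and Carrillo on initial mass lying outside the domain. This mass need not reach the boundary instantly. When it does, it can produce any boundary measure compatible with conservation of mass.
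\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq:bounded}
\de_t\bar u=\dv\big[\nabla\phi(\bar u)+\bar u\nabla V_0+\bar u\nabla(W*\bar u)\big],\qquad x\in\Omega,\ t>0,
\end{equation}
with no-flux conditions on the boundary of a bounded connected $C^2$ domain $\Omega\subset\RR^d$, $d\ge1$. It models a population that diffuses at a density-dependent rate, feels an external potential $V_0$, and interacts through a kernel $W$. In modelling and in computation, the wall is often replaced by a potential $V$ that equals $V_0$ in $\Omega$ and is large outside. This leads to
\begin{equation}\label{eq:whole}
\de_t u=\dv\big[\nabla\phi(u)+u\nabla V+u\nabla(W*u)\big],\qquad x\in\RR^d,\ t>0.
\end{equation}
Our aim is to determine which potentials make $u$ close to $\bar u$, how large the error is, and what happens to mass that starts outside $\Omega$.

Alasio, Bruna and Carrillo \cite{ABC} proved convergence, without a rate, for data supported in $\Omega$ and potentials $V_k$ that are at least $k$ beyond distance $1/k$ from $\Omega$. Their $L^2$ method needs $\phi(s)=s$ or $W=0$. Their free energy method covers the full equation and degenerate diffusion. Rates are known for particular potentials. Alexander and Kim \cite{AK} obtained the uniform rate $N^{-1/3}$ for local quasilinear equations with the penalty $N\dist(x,\Omega)^3$ and prepared data, and the same rate in $L^1$ for the one-dimensional heat equation with data extended by zero. Seo, Kim and Choi \cite{SKC} treated the penalty $\dist(x,\Omega)^2/2\lambda$ for linear diffusion with a smooth interaction, a convex $C^3$ domain and bounded $H^1$ data. They proved the sharp rate $\lambda^{1/4}$ in $L^2$ and, for $W=0$, a bound of order $\lambda^{1/4}$ in $L^1$ for all times. The order $\lambda^{1/2}$ in $L^1$ is known for stationary states \cite{SCK}. Related estimates exist for penalized reflected diffusions \cite{Sl} and for the diffuse domain method \cite{BES}.

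Our first result concerns the full equation with non-degenerate diffusion. For every $V\ge0$ we prove that
\[
\sup_{t\le T}\|u(t)-\bar u(t)\|_{L^1(\RR^d)}\ \asymp\ \inf_{\chi=1\text{ in }\Omega}\int_{\RR^d\setminus\Omega}(\chi^2+|\nabla\chi|^2)e^{-V},
\]
with constants independent of $V$. This gives a necessary and sufficient condition for convergence, as well as the exact rate. The rate is $k^{-2}$ for the linearly interpolated potentials of \cite{ABC}, and $\lambda^{1/2}$ for the quadratic penalty.

We then remove the condition on the support of the data. It is conjectured in \cite{ABC} that, for $d\ge2$, the exterior mass becomes an initial measure on $\de\Omega$, and that this measure depends on the potentials. We show that the first assertion fails for all the potentials of the $L^2$ setting of \cite{ABC}. With linear interpolation, the boundary instead becomes a one-way membrane. For a Brownian particle on a line, this effect of an infinite step is known from explicit formulas \cite{UWS}. The second assertion is true for steeper potentials, and we characterize the measures that occur.

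The weight $e^V$ and the function $P$ below come from \cite{ABC}, and the time derivative of the interaction is controlled by the flux as in \cite{SKC}. To go from the energy estimate to the sharp rate we use duality, in the manner of Aubin and Nitsche, together with the $L^2$ estimate for rough dual equations used in \cite{PS}. A logarithmic loss is avoided by Widman's hole-filling device \cite{Wi}, applied in time; see \cite{ABES} for related gains of time regularity. In the second part we adapt the truncations of Boccardo and Gallou\"et \cite{BG} and the transport construction of Dacorogna and Moser \cite{DM}.

Section \ref{sec:outline} states the results. Section \ref{sec:L2} proves the two-sided bound, Section \ref{sec:free} treats general data, and Section \ref{sec:ext} deals with the conjecture.

\section{Outline of the results}\label{sec:outline}

Fix $T>0$. We write $Q_T=\RR^d\times(0,T)$, $\Omega_T=\Omega\times(0,T)$ and $\Omega^c=\RR^d\setminus\overline\Omega$, and $n$ is the outer normal of $\Omega$. The following conditions hold throughout.

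\begin{hyp}\label{hyp:gen}\
\begin{enumerate}
\item $0\le u_0\in L^1(\RR^d)$ and $M=\int u_0>0$.
\item $V_0\ge0$ is Lipschitz on $\Omega$, and $W$ is bounded and Lipschitz on $\RR^d$.
\item $\phi\in C^1([0,\infty))$, $\phi(0)=0$ and $\phi'>0$ on $(0,\infty)$. For some $\alpha\in(0,1]$, $m\ge1$ and $C>0$,
\[
\phi'(s)\le1+Cs^\alpha\quad(s\le1),\qquad C^{-1}s^{m-1}\le\phi'(s)\le Cs^{m-1}\quad(s\ge1).
\]
\end{enumerate}
\end{hyp}

This includes $\phi(s)=s$, $s+s^m$ and $s^m$ for $m>1$. We do not need $W$ to be symmetric.

\begin{defi}[Potentials and capacity]
A potential $V$ is \emph{admissible} if it is locally Lipschitz on $\RR^d$, non-negative, and equal to $V_0$ in $\Omega$. We set
\[
\capa(V)=\inf_\chi\int_{\Omega^c}(\chi^2+|\nabla\chi|^2)e^{-V},
\]
where $\chi:\RR^d\to[0,1]$ is Lipschitz, has compact support, and equals $1$ in $\Omega$.
\end{defi}

The capacity is positive and at most $C(\Omega)$. By truncation, cut-off and density, the infimum is unchanged if we allow every $\chi\in H^1_{loc}(\RR^d)$ that equals $1$ in $\Omega$.

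\begin{defi}[Solutions]
A \emph{solution} of \eqref{eq:whole} is a non-negative $u\in C([0,T];L^1(\RR^d))$ with $u(0)=u_0$ and the following properties. For every ball $B$ and $s>0$, we have $u\in L^\infty(B\times(s,T))$ and $\phi(u)\in L^2(s,T;H^1(B))$. The flux
\[
J=-\nabla\phi(u)-u\nabla V-u\nabla(W*u)
\]
belongs to $L^1(Q_T)$, and $\de_tu+\dv J=0$ in distributions. A solution $\bar u$ of \eqref{eq:bounded} is defined in the same way, with $\Omega$ and $V_0$ in place of $B$ and $V$, and with $\bar u$ and its flux $\bar J$ extended by zero.
\end{defi}

Solutions conserve mass. As in \cite{ABC}, the theorems concern given solutions; for existence theory see \cite{AL,BS}.

\subsection{$L^2$ setting: the sharp rate}

\begin{hyp}[$L^2$ setting]\label{hyp:L2}
The datum $u_0$ is bounded and vanishes outside $\Omega$. Moreover $\phi'(0)=1$, and $\phi'$ is locally H\"older continuous on $[0,\infty)$ with exponent $\alpha$.
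\end{hyp}

\begin{theor}[Two-sided error bound]\label{thm:rate}
Let Assumption \ref{hyp:L2} hold, and let $\bar u$ solve \eqref{eq:bounded}. There is a constant $C=C(\Omega,V_0,W,\phi,u_0,T)$ such that, for every admissible $V$ and every solution $u$ of \eqref{eq:whole},
\[
C^{-1}\capa(V)\le\sup_{0\le t\le T}\|u(t)-\bar u(t)\|_{L^1(\RR^d)}\le C\capa(V).
\]
In particular, solutions $u_k$ with potentials $V_k$ converge to $\bar u$ in $C([0,T];L^1(\RR^d))$ if and only if $\capa(V_k)\to0$.
\end{theor}

The solutions are uniformly bounded (Lemma \ref{lem:bound}), so the $L^2$ error is at most $C\capa(V)^{1/2}$.

For the examples, fix a bounded non-negative Lipschitz extension of $V_0$ that is smooth in $\Omega^c$. Given a locally Lipschitz $\zeta_k\ge k$, put
\begin{equation}\label{eq:ramp}
V_k=(1-\theta_k)V_0+\theta_k\zeta_k,\qquad\theta_k(x)=\min\{1,k\dist(x,\Omega)\}.
\end{equation}
These potentials belong to the $L^2$ setting of \cite{ABC} if $\zeta_k=k$, and to its free energy setting if $\zeta_k$ grows quadratically.

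\begin{rem}[Computing the capacity]
An admissible potential that is at least $k$ beyond distance $1/k$ has capacity at most $C/k$, as any fixed $\chi$ shows. Suppose next that $V(y+sn)\le V(y+rn)+C$ for $y\in\de\Omega$ and $0\le s\le r\le r_0$, with $r_0$ small and fixed. Then
\[
\capa(V)\asymp\int_{\{0<\dist(x,\Omega)<r_0\}}e^{-V}.
\]
For the upper bound take $\chi=(1-\dist(x,\Omega)/r_0)_+$. For the lower bound, on each normal we have $1\le2\chi(r)^2+2r_0\int_0^r|\chi'|^2$; multiply by $e^{-V(y+rn)}$ and integrate. Hence the error has exact order $k^{-2}$ for \eqref{eq:ramp} with $\zeta_k=k$, and exact order $N^{-1/p}$ for $V=V_0+N\dist(x,\Omega)^p$ with $N,p\ge1$.
\end{rem}

\subsection{Free energy setting: arbitrary data}

We now drop Assumption \ref{hyp:L2} and write $M_e=\int_{\Omega^c}u_0$.

\begin{theor}[The general limit]\label{thm:limit}
Let $V_k$ be admissible with $\capa(V_k)\to0$, and let $u_k$ be corresponding solutions. Along a subsequence, $u_k\to u$ in $L^1(\Omega_T)$, where $\phi(u)\in L^1(0,T;W^{1,1}(\Omega))$ and
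\begin{equation}\label{eq:limit}
\int_{\Omega_T}\big[(\nabla\phi(u)+u\nabla V_0+u\nabla W*(u\one_\Omega)+u\mathbf b)\cdot\nabla\eta-u\de_t\eta\big]=\int_\Omega u_0\eta(0)+\int\eta\,d\nu
\end{equation}
for all $\eta\in C_c^\infty(\RR^d\times[0,T))$. Here $\nu$ is a non-negative measure on $\de\Omega\times[0,T)$ of mass at most $M_e$. The field $\mathbf b$ is the weak-$*$ limit of $\nabla W*(u_k\one_{\Omega^c})$, and
\[
|\mathbf b(\cdot,t)|\le\|\nabla W\|_\infty\big(M_e-\nu(\de\Omega\times[0,t])\big).
\]
\end{theor}

Let $\MM=\nu(\cdot\times\{0\})$. We say that \emph{capture is instantaneous} if $\MM(\de\Omega)=M_e$. In that case $\mathbf b=0$, $u_k\to u\one_\Omega$ in $L^1(Q_T)$, and \eqref{eq:limit} is the weak form of \eqref{eq:bounded} with initial datum $u_0|_\Omega+\MM$. This always holds if $M_e=0$.

For the last theorem, call $\Phi\in C^3(\RR^d)$ a \emph{profile} if $\Phi\ge1$, $|\nabla\Phi|\le C(1+|x|)$, and $\de_n\Phi>0$ on $\de\Omega$. Let $G\subset\Omega^c$ be the set of points whose trajectory under $\dot x=-\nabla\Phi(x)$ reaches $\de\Omega$, and let $\pi(x)$ be the point of arrival. We denote by $\MM_\Phi$ the image of $u_0\one_G\,dx$ under $\pi$.

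\begin{theor}[The exterior mass]\label{thm:ext}
In Theorem \ref{thm:limit}, suppose that $u_0$ is bounded and has finite second moment.
\begin{enumerate}
\item[(a)] If $\nabla V_k$ is bounded uniformly in $k$ on compact subsets of $\Omega^c$, then $\MM=0$.
\item[(b)] Let $V_k$ be given by \eqref{eq:ramp} with $\zeta_k=k$, and let $\nabla W\in L^1(\RR^d)$. A subsequence of $u_k$ converges in $L^1_{loc}(\RR^d\times[0,T])$ to a weak solution of $\de_tu+\dv J=0$ in $\RR^d$ with datum $u_0$, where
\[
J=-\nabla\phi(u)-u(\one_\Omega\nabla V_0+\nabla W*u)\quad\text{in each of $\Omega$ and $\Omega^c$}.
\]
The exterior trace of $\phi(u)$ on $\de\Omega$ is zero.
\item[(c)] If $V_k$ is given by \eqref{eq:ramp} with $\zeta_k=k\Phi$ for a profile $\Phi$, then $\MM\ge\MM_\Phi$. If also $\int_Gu_0=M_e$, then capture is instantaneous and $\MM=\MM_\Phi$.
\item[(d)] If capture is instantaneous, then
\begin{equation}\label{eq:balance}
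\MM(\de O)=\int_Ou_0\quad\text{for every component $O$ of $\Omega^c$}.
\end{equation}
Conversely, let $\MM_*$ be a non-negative measure on $\de\Omega$ satisfying \eqref{eq:balance}. There are potentials \eqref{eq:ramp}, with $\zeta_k\ge\max\{k,|x|^2\}$, for which every limit has $\MM=\MM_*$.
\end{enumerate}
\end{theor}

Part (a) applies to every sequence in the $L^2$ setting of \cite{ABC}, and also to $\zeta_k=k+|x|^2$. The conjectured accumulation at time zero is therefore false in general. Part (d) proves the conjectured non-uniqueness whenever $d\ge2$ and $M_e>0$. It also shows that for $d=1$ instantaneous capture determines $\MM$.

\begin{rem}[Limitations]
Theorem \ref{thm:rate} asks for $\phi'$ to be H\"older continuous, whereas \cite{ABC} and Theorem \ref{thm:limit} need only continuity. We prove no rate for degenerate diffusion. The lower bound is false in that case, since the support may stay away from $\de\Omega$. We do not claim uniqueness for \eqref{eq:limit}, and we do not treat the unbounded kernels allowed in the free energy setting of \cite{ABC}.
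\end{rem}

\section{Analysis via $L^2$ estimates and duality}\label{sec:L2}

Constants $C$ and exponents $\beta,\gamma>0$ may change from line to line, but never depend on $V$. We set
\[
h(s)=\int_1^s\frac{\phi'(r)}r\,dr,\quad P=e^h,\quad c=W*u,\quad\rho=e^{-V},\quad\mu=h(u)+V,\quad D=\frac{|J|^2}u.
\]
We have $J=0$ a.e.\ on $\{u=0\}$, and we put $D=0$ there. Assumption \ref{hyp:gen} gives $h(s)\ge\log s-C$ for $s\le1$, and $h(s)\to\infty$ as $s\to\infty$. Therefore
\begin{equation}\label{eq:h}
s\le C_Ne^{h(s)}\quad\text{whenever }h(s)\le N.
\end{equation}
The first two lemmas use only Assumption \ref{hyp:gen}. The first is a form of the chain rule of \cite{AL}.

\begin{lem}[Chain rule]\label{lem:chain}
Let $F(x,t,r)$ be bounded, continuous and non-decreasing in $r$, and absolutely continuous in $t$, with $|\de_tF|$ bounded by a locally integrable function of $t$. Suppose that $F(u)=F(x,t,u(x,t))$ has a locally square integrable spatial gradient. With $\mathcal F=\int_0^rF$, we have in distributions
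\[
\de_t[\mathcal F(u)]+\dv(F(u)J)=J\cdot\nabla[F(u)]+(\de_t\mathcal F)(u).
\]
\end{lem}

\begin{proof}
By convexity, $\mathcal F(t,u(t+s))-\mathcal F(t,u(t))\ge F(t,u(t))(u(t+s)-u(t))$. Multiply by a non-negative test function and integrate. Shift the time variable on the left, use the equation on the right, and divide by $s$. Since $J\in L^2_{loc}$, the limits $s\downarrow0$ and $s\uparrow0$ give the two opposite inequalities.
\end{proof}

Since $F(u)J\in L^1(Q_T)$, any upper bound for the right-hand side with integrable positive part can be integrated over all of $\RR^d$. Both lemmas also hold for $\bar u$.

\begin{lem}[Truncated free energy]\label{lem:trunc}
Let $S\in C^1(\RR)$ be non-decreasing, with $S$ and $S'$ bounded, and let $u^\sharp=\int_0^uS(h(r)+V)\,dr$. Then
\begin{equation}\label{eq:trunc}
\de_tu^\sharp+\dv(S(\mu)J)\le S'(\mu)\big(Cu-\tfrac12D\big),\qquad\int_{Q_T}S'(\mu)D\le C\|S\|_{C^1}.
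\end{equation}
If $u_0$ is bounded and has finite first moment, then
\begin{equation}\label{eq:diss}
\int_{Q_T}D\le C\Big(1+\int u_0V\Big).
\end{equation}
\end{lem}

\begin{proof}
Take $F=S(h(\max\{r,\delta\})+V)$. On $\{u>\delta\}$ we have $\nabla\mu=-J/u-\nabla c$, so $J\cdot\nabla\mu\le Cu-D/2$. On $\{u\le\delta\}$ we have $|J\cdot\nabla F(u)|\le\|S'\|_\infty|J||\nabla V|$, and this contribution tends to zero in $L^1_{loc}$ as $\delta\to0$. This gives the first inequality, and integration gives the second.

Next let $S$ run through bounded odd functions with $0\le S'\uparrow1$. Then $u^\sharp(0)\le u_0(C+V)$ and
\[
u^\sharp\ge-\int_0^u\big(C+(\log r)_-\big)\,dr\ge-Cu-|x|u-e^{-|x|}.
\]
Moreover $\int|x|u(T)\le\int|x|u_0+\|J\|_1$. Hence $\|D\|_1\le C(1+\int u_0V)+2\|J\|_1<\infty$. Since $\|J\|_1^2\le MT\|D\|_1$, we obtain \eqref{eq:diss}.
\end{proof}

\subsection{Pointwise bounds}

For the rest of this section Assumption \ref{hyp:L2} holds. Fix a competitor $\chi$ for the capacity with
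\[
\eps:=\int_{\Omega^c}(\chi^2+|\nabla\chi|^2)\rho\le2\capa(V).
\]
Let $\Gamma(s)=s/P(s)$, so that $s\Gamma'=(1-\phi')\Gamma$ and $P'=\phi'/\Gamma$. On bounded intervals, $\Gamma$ and $P'$ are H\"older continuous and lie between positive constants. We introduce
\[
z=P(u)e^{V+c},\qquad\kappa=\Gamma(u)e^{-V-c},\qquad\text{so that}\quad u=\kappa z,\quad J=-\kappa\nabla z.
\]
The corresponding quantities for $\bar u$ are $\bar c$, $\bar z$ and $\bar\kappa$.

\begin{lem}\label{lem:bound}
We have $|\de_tc|\le j(t)$ with $\|j\|_{L^2(0,T)}\le C$. Moreover
\[
z\le C,\quad\bar z\le C,\quad u\le C\rho,\quad\kappa\asymp\rho,\quad\int_{\Omega^c}u(t)\le C\eps.
\]
\end{lem}

\begin{proof}
Testing with $W(x-\cdot)$ gives $|\de_tc|\le j(t):=\|\nabla W\|_\infty\|J(t)\|_1$. Since $j^2\le C\int D$, the bound on $j$ follows from \eqref{eq:diss}.

Let $\ell(t)=\ell_0+\int_0^tj$, where $e^{\ell_0}=\|z(0)\|_\infty$. Take $F=S(h(r)+V+c-\ell)$, with $S$ as in Lemma \ref{lem:trunc}, zero on $(-\infty,0]$ and positive elsewhere. Both terms on the right in Lemma \ref{lem:chain} are non-positive, and $\mathcal F(u_0)=0$. Hence $z\le e^{\ell(T)}$, and likewise for $\bar z$. The bounds on $u$ and $\kappa$ follow. From now on $P(r)e^{V+c}$ may be truncated at a large constant when it is used in Lemma \ref{lem:chain}.

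Finally take $F=1+P(r)e^{V+c}$ and test with $(1-\chi)^2$. We have $\mathcal F(u)\asymp u$ and $|(\de_t\mathcal F)(u)|\le Cju$. Young's inequality gives
\[
-\kappa\nabla z\cdot\nabla[(1-\chi)^2(1+z)]\le C\rho|\nabla\chi|^2.
\]
By Gronwall's lemma, $\int(1-\chi)^2u\le C\eps$. Since also $\int_{\Omega^c}\chi^2u\le C\eps$, the last claim follows.
\end{proof}

\subsection{Regularity of the no-flux solution}

For $0<\tau\le T$, we say that $f$ is \emph{H\"older at scale $\tau$} if
\[
|f|\le C,\qquad|f(x,t)-f(y,s)|\le C\big((|x-y|^2+|t-s|)/\tau\big)^\gamma.
\]
A \emph{$\tau$-cylinder} is a set $(B_r(x)\cap\Omega)\times I$ with $x\in\overline\Omega$ and $r^2\asymp|I|\asymp\tau$. We use the following classical results \cite{LSU,Li,GT}, in which $C^{-1}\le a\le C$. Their constants do not depend on $\tau$, because dilation only improves the $C^2$ bounds on $\de\Omega$.

\begin{itemize}
\item[(R1)] (De Giorgi--Nash--Moser.) Let $f$ be a bounded weak solution of $\de_tf=\dv(a\nabla f+f\mathbf v)$ on $\Omega\times(0,\tau)$, with no flux and $\mathbf v$ bounded. For each $\theta>0$, $f$ is H\"older at scale $\tau$ for $t\ge\theta\tau$. If $f\ge0$ has positive mass, then $f>0$ on $\overline\Omega\times(0,\tau]$.

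\item[(R2)] (Krylov--Safonov.) The same H\"older estimate holds for bounded $W^{2,1}_{d+1}$ solutions of $\de_tf=a\Delta f$, $\de_nf=0$. It requires no continuity of $a$. The maximum principle holds in this class.

\item[(R3)] ($L^p$ theory.) Let $1<p<\infty$ and let $\bar a$ be H\"older at scale $\tau$. There is $\delta_0>0$ such that the following holds if $|a-\bar a|\le\delta_0$. On a time interval of length at most $2\tau$, the problem $\de_tf-a\Delta f=g$, $\de_nf=0$, with zero initial value, has a unique solution in $W^{2,1}_p$, and
\[
\|\mathcal N f\|_p\le C\|g\|_p,\qquad\mathcal Nf:=|\de_tf|+|\nabla^2f|+\tau^{-1/2}|\nabla f|+\tau^{-1}|f|.
\]
Locally, the $L^p$ norm of $\mathcal Nf$ on a $\tau$-cylinder is controlled by that of $|g|+|f|/\tau$ on a cylinder enlarged in space and towards the past.

\item[(R4)] (Harnack and Schauder.) Let $f\ge0$ solve $\dv(a\nabla f)=g$ in $\Omega$ with no flux, where $a$ is H\"older at scale $\tau$. Then $|\nabla f(x)|\le C(f(x)/r+r\|g\|_\infty)$ for $0<r\le\sqrt\tau$.
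\end{itemize}

The global estimate in (R3) remains true with a weight $\omega(x)$ such that $|\nabla\log\omega|\le\tau^{-1/2}$. We may also add to the equation a term $\mathcal B(t)\nabla f$, with $\mathcal B(t)$ uniformly bounded on $L^p(\omega\,dx)$. To see this, sum the local estimates, absorb the new term by interpolation, and remove $|f|/\tau$ by Gronwall's lemma.

Since $V_0$ is only Lipschitz, we obtain regularity from time differences $\delta_sf(t)=f(t)-f(t-s)$. This is in the spirit of partial Schauder estimates \cite{DK}.

\begin{lem}\label{lem:second}
Let $f$ be H\"older at scale $\tau$, let $Q$ be a $\tau$-cylinder, and let $\beta>0$. Suppose that, for all $p<\infty$ and $s\le\tau/100$, the $L^p$ mean of $\delta_s^2f$ over $Q$ is at most $C_p(s/\tau)^{1+\beta}$. Then $|\de_tf|\le C/\tau$ in $Q$.
\end{lem}

\begin{proof}
Rescale to $\tau=1$. Interpolation with the H\"older bound gives $\|\delta_s^2f\|_\infty\le C\|\delta_s^2f\|_p^{\theta_p}$, where $\theta_p\to1$ as $p\to\infty$. Hence $|\delta_s^2f|\le Cs^{1+\beta/2}$. Now sum the identity $\delta_sf/s-\delta_{2s}f/(2s)=\delta_s^2f/(2s)$ over dyadic $s$.
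\end{proof}

\begin{lem}\label{lem:reg}
In $\Omega_T$ we have $|\de_t\bar u|+|\de_t\bar z|\le C/t$ and $|\nabla\bar z|^2\le C\bar z/t$.
\end{lem}

\begin{proof}
Fix $\tau\le T$, $s\le\tau/100$, $x_0\in\overline\Omega$ and $p\ge2$. Set
\[
\omega=1+\tau^{-d/2}e^{-|x-x_0|/\sqrt\tau},\qquad[f]_\theta^p=\frac1\tau\int_{\theta\tau}^\tau\int_\Omega|f|^p\omega,
\]
\[
a_s=\int_0^1\phi'(\bar u-r\delta_s\bar u)\,dr,\qquad\mathcal B_sy=-y\nabla(V_0+\bar c)-\bar u(t-s)\nabla W*y.
\]
By (R1), $\bar u$ and $a_s$ are H\"older at scale $\tau$ for $t\ge\tau/8$. Since $\omega\ge1$ and $\int_\Omega\omega\le C$, the operator $\mathcal B_s$ is bounded on $L^p(\omega\,dx)$. Also $|\delta_sa_s|+\|\delta_s\mathcal B_s\|\le C(s/\tau)^\beta$, with $\beta$ independent of $p$.

Suppose that $f,R,H$ are bounded and that $y=\delta_sf$ satisfies
\[
\frac d{dt}\int_\Omega y\eta=\int_\Omega\big[(a_sy+R)\Delta\eta+(\mathcal B_sy+H)\cdot\nabla\eta\big]\quad\text{whenever }\de_n\eta=0.
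\]
We claim that, for $\theta\in\{1/4,3/8\}$,
\begin{equation}\label{eq:claim}
[y]_{\theta+1/8}\le C\big((s/\tau)[f]_\theta+[R]_{\theta+1/16}+[H]_{\theta+1/16}\big).
\end{equation}
Let $\vartheta(t)$ be a smooth cut-off rising from $0$ at $(\theta+1/16)\tau$ to $1$ at $(\theta+1/8)\tau$. Given $g$, solve the Neumann problem $\de_t\eta+a_s\Delta\eta+\mathcal B_s^*\nabla\eta=-g$ with $\eta(\tau)=0$. Then
\[
\iint\vartheta yg=\iint f\big[(\vartheta'\eta)(t)-(\vartheta'\eta)(t+s)\big]+\iint\vartheta(R\Delta\eta+H\cdot\nabla\eta).
\]
We have $|\de_t(\vartheta'\eta)|\le C\mathcal N\eta/\tau$. So (R3), with exponent $p'$ and weight $\omega^{1-p'}$, proves \eqref{eq:claim}.

Apply \eqref{eq:claim} to $f=\bar u$, with $R=H=0$. This gives $[\delta_s\bar u]_{3/8}\le Cs/\tau$. Then apply it to $f=\delta_s\bar u$, with $R=(\delta_sa_s)f(t-s)$ and $H=(\delta_s\mathcal B_s)f(t-s)$. This gives $[\delta_s^2\bar u]_{1/2}\le C(s/\tau)^{1+\beta}$. Lemma \ref{lem:second} bounds $\de_t\bar u$, and hence $\de_t\bar c$ and $\de_t\bar z$. Finally, apply (R4) to $\dv(\bar\kappa\nabla\bar z)=\de_t\bar u$, with $r^2=t\bar z(x,t)/C$.
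\end{proof}

\subsection{Energy estimates for the error}

Let $E$ be a linear extension operator from $\Omega$ to $\RR^d$ that is bounded in $L^p$ and $W^{1,p}$ for $1\le p\le\infty$. Put
\[
w=u-\bar u,\qquad\Lambda(t)=\eps+\sup_{s\le t}\|w(s)\|_{L^1(\RR^d)}.
\]
Fix $t_1\in(0,T]$ and write $\Lambda=\Lambda(t_1)$, so that $\eps\le\Lambda\le C$. For $\tau=2^{-i}t_1$, $i\ge1$, let $I_\tau=(t_1-2\tau,t_1-\tau)$.

\begin{lem}\label{lem:energy}
For $0<t\le t_1$ and $\tau\le t_1/4$ we have
\begin{gather}
\int_{t/2}^t\int_{\Omega^c}\chi^2\rho|\nabla z|^2\le C\Lambda,\label{eq:en1}\\
\int_{I_\tau}\int_{\Omega^c}\chi^2\Big(\rho|\nabla z|^2+\frac{|u-u(t_1)|^2}{\tau\rho}\Big)\le C\Lambda\Big(\frac\tau{t_1}\Big)^\gamma.\label{eq:en2}
\end{gather}
\end{lem}

\begin{proof}
Let $v=z-E\bar z$ and $\mathcal E(t)=\int_{\RR^d}\chi^2\rho|\nabla v|^2$. The function $v$ is bounded, and $|v|\le C(|w|+\|w\|_1)$ in $\Omega$. Hence $\int\chi^2\rho|v|\le C\Lambda$. With $\bar\kappa=0$ outside $\Omega$, we have
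\[
J=\bar J-\kappa\nabla v-R,\qquad R=(\kappa-\bar\kappa)\nabla E\bar z.
\]
Since $\Gamma$ and $s\Gamma'(s)$ are bounded, $\bar u|\Gamma(u)-\Gamma(\bar u)|^2\le C|w|$; consider separately $|w|\le\bar u/2$ and $|w|>\bar u/2$. Lemma \ref{lem:reg} therefore gives $\int\chi^2|R|^2/\rho\le C\Lambda/t$.

Let $f=0$ or $f=v(s)$, where $s$ is a fixed time with $\mathcal E(s)<\infty$. Extend $P$ as an odd function and take
\[
F(x,t,r)=P(r)e^{V+c}-E\bar z-f.
\]
Then $F(u)=v-f$. Let $\hat u$ be the zero of $F$, and put $\mathcal H=\mathcal F(u)-\mathcal F(\hat u)$. For $|r|\le C\rho$ we have $\de_rF\asymp1/\rho$ and $|\de_tF|\le C(j+1/t)$. Thus
\[
|u-\hat u|\asymp\rho|v-f|,\qquad\mathcal H\asymp\rho|v-f|^2.
\]
Because $F(\hat u)=0$, we have $\de_t[\mathcal F(\hat u)]=(\de_t\mathcal F)(\hat u)$. Lemma \ref{lem:chain} now gives
\[
\frac d{dt}\int\chi^2\mathcal H\le\int J\cdot\nabla[\chi^2(v-f)]+C\Lambda(j+1/t).
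\]
The contribution of $\bar J$ is $\int_\Omega(v-f)\de_t\bar u\le C\Lambda/t$. We apply Young's inequality to the other terms, using $\int\rho|\nabla\chi|^2\le\eps$, and obtain
\begin{equation}\label{eq:rel}
\frac d{dt}\int\chi^2\mathcal H+C^{-1}\mathcal E(t)\le C\int\chi^2\rho|\nabla f|^2+C\Lambda(j+1/t).
\end{equation}
With $f=0$ this gives $\int_{t/2}^t\mathcal E\le C\Lambda$. Since $|\nabla E\bar z|^2\le C/t$, we get \eqref{eq:en1}.

With $f=v(s)$ and $s\in I_\tau$, we have $\mathcal H(s)=0$. So \eqref{eq:rel} gives
\begin{equation}\label{eq:hole}
\int\chi^2\rho|v(t_1)-v(s)|^2+\int_s^{t_1}\mathcal E\le C\tau\mathcal E(s)+C\Lambda(\tau/t_1)^{1/2}.
\end{equation}
Let $Y(\tau)=\int_{t_1-\tau}^{t_1}\mathcal E$. Averaging over $s\in I_\tau$ yields
\[
Y(\tau)\le C\big(Y(2\tau)-Y(\tau)\big)+C\Lambda(\tau/t_1)^{1/2}.
\]
Add $CY(\tau)$ to both sides and iterate from $Y(t_1/2)\le C\Lambda$. We find $Y(\tau)\le C\Lambda(\tau/t_1)^\gamma$ for some $\gamma\in(0,1/2)$. The average of the first term in \eqref{eq:hole} then obeys the same bound. Finally,
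\[
|u(t_1)-u(s)|\le C\rho\big(|v(t_1)-v(s)|+(\tau/t_1)^{1/2}\big),
\]
by the bounds on $\de_tc$ and $\de_t\bar z$. This proves \eqref{eq:en2}.
\end{proof}

\subsection{The dual problem}

In $\Omega$ write $\phi(u)-\phi(\bar u)=aw$, where $a=\int_0^1\phi'(\bar u+rw)\,dr\asymp1$. Let $t_0=\theta t_1$, where $\theta\le1/4$ will be chosen later. For $\psi\in C_c^\infty(\Omega)$ with $|\psi|\le1$, let $\eta$ solve
\begin{equation}\label{eq:dual}
\de_t\eta+a\Delta\eta=0\ \text{ in }\Omega\times(t_0,t_1),\qquad\de_n\eta=0,\qquad\eta(t_1)=\psi.
\end{equation}
For fixed $V$, the interior form of (R1) shows that $a$ is H\"older continuous. So $\eta$ exists in every $W^{2,1}_p$, and $|\eta|\le1$. We have no modulus of continuity for $a$ that is uniform in $V$. The next lemma replaces it.

\begin{lem}\label{lem:dual}
Let $I=I_\tau\cap(t_0,t_1)$. On $\RR^d\times I$ we have
\[
\sqrt\tau|\nabla E\eta|\le C+g_1,\qquad\tau|\de_tE\eta|\le C+g_2,\qquad\int_I\int(g_1^4+g_2^2)\le C\tau\Lambda,
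\]
where $C$ may depend on $\theta$.
\end{lem}

\begin{proof}
We work between $\inf I$ and $t_1$, and use (R2), (R3) and Lemma \ref{lem:second} with time reversed. The coefficient $a_0=\phi'(\bar u)$ is H\"older at scale $\tau$, and $|a-a_0|\le C|w|^\alpha$. Take $p=\max\{d+3,1/\alpha\}$ and the corresponding $\delta_0$ from (R3). The set $Z=\{|a-a_0|>\delta_0\}$ has measure at most $C\tau\Lambda$. Define $a_1=a_0$ on $Z$ and $a_1=a$ elsewhere.

Let $\vartheta(t)$ be a smooth cut-off, equal to $1$ on $I$ and to $0$ for $t\ge t_1-\tau/2$. For $i=0,1$, solve the Neumann problems
\[
\de_t\eta_i+a_i\Delta\eta_i=\vartheta'\eta,\qquad\eta_i(t_1)=0.
\]
The maximum principle gives $|\eta_i|\le C$. Write $\vartheta\eta=\eta_0+\xi_1+\xi_2$, where $\xi_1=\eta_1-\eta_0$.

\emph{The term $\eta_0$.} By the local form of (R3), all the $L^q$ means of $\tau\mathcal N\eta_0$ over $\tau$-cylinders are bounded, $q<\infty$. Hence $\sqrt\tau|\nabla\eta_0|\le C$, and $\eta_0$ is H\"older at scale $\tau$. By (R2), $\tau\vartheta'\eta$ is H\"older at scale $\tau$ too. The difference $\eta_0(t+s)-\eta_0(t)$ has $L^q$ means at most $Cs/\tau$. It solves the equation with coefficient $a_0$ and a right-hand side bounded by $C(s/\tau)^\beta(1/\tau+|\Delta\eta_0(t+s)|)$. By (R3), its time derivative has $L^q$ means at most $C(s/\tau)^\beta/\tau$. Lemma \ref{lem:second} therefore applies, and
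\[
|\de_t\eta_0|+|\Delta\eta_0|\le C/\tau.
\]

\emph{The term $\xi_1$.} We have $\de_t\xi_1+a_1\Delta\xi_1=(a_0-a_1)\Delta\eta_0$. Since $\alpha p\ge1$, (R3) gives
\[
\iint(\tau\mathcal N\xi_1)^p\le C\iint|w|\le C\tau\Lambda.
\]

\emph{The term $\xi_2$.} We have $\de_t\xi_2+a\Delta\xi_2=g:=(a_1-a)\Delta\eta_1$, and $\tau^2g^2\le C(\one_Z+|\tau\Delta\xi_1|^p)$. Multiplying the equation by $\Delta\xi_2$ gives $\iint a|\Delta\xi_2|^2\le\iint g\Delta\xi_2$. With elliptic regularity we obtain $\iint(\tau\mathcal N\xi_2)^2\le C\tau\Lambda$. As $\xi_2$ is bounded, the Gagliardo--Nirenberg inequality $\|\xi\|_{W^{1,4}}^4\le C\|\xi\|_\infty^2\|\xi\|_{H^2}^2$ yields $\tau^2\int\|\xi_2\|_{W^{1,4}}^4\,dt\le C\tau\Lambda$.

Now apply $E$ to the three terms. For $\xi_1$, use $(r-1)_+^2+(r-1)_+^4\le2r^p$ for $r\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}[Proof of the upper bound]
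Let $\varpi=\chi^2u-\bar u$, so that $\varpi(0)=0$ and $\|\varpi(t)\|_1\le\Lambda$. In $\Omega$ put $b=u\nabla(V_0+c)-\bar u\nabla(V_0+\bar c)$. Then $|b|\le C$ and $\|b(t)\|_1\le C\Lambda(t)$. For any test function with $\de_n\eta=0$, the two equations give
\begin{equation}\label{eq:identity}
\frac d{dt}\int\varpi E\eta=\int_\Omega\big[w(\de_t\eta+a\Delta\eta)-b\cdot\nabla\eta\big]+\int_{\Omega^c}\big[J\cdot\nabla(\chi^2E\eta)+\chi^2u\,\de_tE\eta\big].
\end{equation}
Let $\eta$ solve \eqref{eq:dual}.

\emph{Step 1: the interval $(0,t_0)$.} Constants in this step do not depend on $\theta$. Let $\sigma=\sqrt\theta\,t_1$ and $\eta_*=(1-\sigma\Delta)^{-1}\eta(t_0)$, with Neumann conditions. Then $|\eta_*|\le1$ and $|\Delta\eta_*|\le2/\sigma$. Applying (R4) to $1+\eta_*$ gives $|\nabla\eta_*|\le C/\sqrt\sigma$. By (R2), $\eta(t_0)$ is H\"older at scale $t_1$. The Gaussian upper bound for the Neumann heat kernel \cite{Da} then gives $|\eta_*-\eta(t_0)|\le C(\sigma/t_1)^\gamma$.

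Use \eqref{eq:identity} with $\eta_*$. By \eqref{eq:en1}, the flux term on $(t/2,t)$ is at most $C(\Lambda\eps t/\sigma)^{1/2}$. Summing over dyadic intervals, we get
\[
\Big|\int\varpi(t_0)E\eta(t_0)\Big|\le C\Lambda\big((\sigma/t_1)^\gamma+(t_0/\sigma)^{1/2}\big)=C\Lambda(\theta^{\gamma/2}+\theta^{1/4}).
\]
We fix $\theta$ so that this is at most $\Lambda/4$.

\emph{Step 2: the interval $(t_0,t_1)$.} The first term in \eqref{eq:identity} vanishes. In the last term we replace $u$ by $u-u(t_1)$. This changes its time integral by at most $C\eps$, because $E\eta$ is bounded. On $I=I_\tau\cap(t_0,t_1)$, Lemma \ref{lem:dual} and $\chi^2\rho\le1$ give
\[
\int_I\int_{\Omega^c}\rho(\chi^2|\nabla E\eta|^2+|\nabla\chi|^2)\le C\sqrt{\eps\Lambda},\qquad\tau\int_I\int_{\Omega^c}\chi^2\rho|\de_tE\eta|^2\le C\Lambda.
\]
The second term in \eqref{eq:en2} is also at most $C\eps$, since $u\le C\rho$. This and \eqref{eq:en1} show that \eqref{eq:en2} holds on $I$ for $\tau=t_1/2$ as well. By the Cauchy--Schwarz inequality,
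\[
\int_I\int_{\Omega^c}\Big(|J\cdot\nabla(\chi^2E\eta)|+\chi^2|u-u(t_1)||\de_tE\eta|\Big)\le C\eps^{1/4}\Lambda^{3/4}(\tau/t_1)^{\gamma/4}.
\]
Next let $X=\int_I\int_\Omega|b|$, so that $X\le C\tau\Lambda$. Lemma \ref{lem:dual} gives
\[
\int_I\int_\Omega|b||\nabla\eta|\le C\tau^{-1/2}\big(X+X^{3/4}(\tau\Lambda)^{1/4}\big)\le C\tau^{1/4}\Lambda^{3/4}\Big(\int_0^{t_1}\Lambda(t)\,dt\Big)^{1/4}.
\]
Both bounds can be summed over dyadic $\tau$.

\emph{Step 3: conclusion.} Take the supremum over $\psi$, add the exterior mass from Lemma \ref{lem:bound}, and use Young's inequality. We obtain
\[
\|w(t_1)\|_{L^1(\RR^d)}\le\frac12\Lambda(t_1)+C\eps+C\int_0^{t_1}\Lambda(t)\,dt.
\]
The right-hand side is non-decreasing in $t_1$. Hence $\Lambda(t_1)\le C\eps+C\int_0^{t_1}\Lambda$, and Gronwall's lemma gives $\Lambda(T)\le C\eps$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\ell=\sup_{t\le T}\|w(t)\|_1$. We build a competitor for the capacity from $z$. By (R1), $\bar z\ge2c_0>0$ on $\Omega\times[T/2,T]$. For these times,
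\[
|\{x\in\Omega:z<c_0\}|+\int_{\Omega^c}u\le C\ell.
\]
Let $S$ be smooth and non-decreasing, equal to $0$ below $c_0/2$ and to $1$ above $c_0$. Put $F=S(P(r)e^{V+c})$ and
\[
\mathcal A=\int_0^u(1-F)\,dr\ \text{ in }\Omega^c,\qquad\mathcal A=-\int_u^\infty(1-F)\,dr\ \text{ in }\Omega.
\]
Then $\mathcal A$ differs from $u-\mathcal F(u)$ by a function of $(x,t)$ alone. Denote by $\dot{\mathcal A}$ its time derivative at fixed $u$. Lemma \ref{lem:chain} and conservation of mass give
\[
\int_{T/2}^T\int\kappa S'(z)|\nabla z|^2\le\Big[\int\mathcal A\Big]_{T/2}^T-\int_{T/2}^T\int\dot{\mathcal A}.
\]
In $\Omega^c$ we have $|\mathcal A|\le u$ and $|\dot{\mathcal A}|\le Cju$. In $\Omega$ we have $|\mathcal A|\le C$ and $|\dot{\mathcal A}|\le Cj$, and both vanish where $z\ge c_0$. So the right-hand side is at most $C\ell$. At some time, therefore, $\chi_0=S(z)$ satisfies
\[
\int_{\RR^d}\rho|\nabla\chi_0|^2+\int_{\Omega^c}\rho\chi_0^2+\int_\Omega(1-\chi_0)^2\le C\ell,
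\]
where we used $\rho\chi_0^2\le Cu$. The function $\chi_0+E(1-\chi_0)$ equals $1$ in $\Omega$. Since $\rho\le1$, it shows that $\capa(V)\le C\ell$.
\end{proof}

\section{Analysis via truncated free energies}\label{sec:free}

We return to Assumption \ref{hyp:gen}. If $M_e>0$, the initial free energy is in general unbounded as $k\to\infty$. We therefore rely on \eqref{eq:trunc}, which involves only the mass.

\subsection{Uniform local bounds}

Let $U$ be a bounded Lipschitz domain. If $f\ge0$ has mass at most $M$, then its median on $U$ is bounded. The H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{eq:sob}
\int_Uf^{m+1/d}\le M^{1/d}\|f^m\|_{L^{d/(d-1)}(U)}\le C\big(1+\|\nabla\phi(f)\|_{L^1(U)}\big).
\end{equation}

\begin{lem}\label{lem:local}
Suppose that $|\nabla V|\le L$ in $U$. There are $q>1$ and $\beta=1-1/q$ such that
\[
\int_0^T\int_U\big(u^{m+1/d}+|\nabla\phi(u)|^q+|J|^q\big)\le C,\qquad\int_0^t\int_U|J|+\int_0^t\int_{\de U}\phi(u)\le Ct^\beta.
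\]
The constant depends on $V$ only through $L$, and is uniform over uniformly bi-Lipschitz images of $U$. For fixed $U$ and $L$, these solutions form a precompact subset of $L^1(U\times(0,T))$.
\end{lem}

\begin{proof}
Fix $x_0\in U$ and $\delta>0$, and use \eqref{eq:trunc} with $S'(r)=(1+|r-V(x_0)|)^{-1-\delta}$. With $H=(1+|h(u)|)^{1+\delta}$ we obtain $\int_0^T\int_UD/H\le C$. For $q<2$, Young's inequality gives
\[
|J|^q\le D/H+(uH)^{q/(2-q)}.
\]
The function $uH$ is bounded for $u\le1$, and $h(u)\le Cu^{m-1}\log u$ for $u\ge1$. If $\delta$ and $q-1$ are small, it follows that
\[
\phi(u)^q+|\nabla\phi(u)|^q+|J|^q\le C\big(D/H+1+u^{m+1/(2d)}\big).
\]
The integral $\int_0^T\int_Uu^{m+1/d}$ is finite by \eqref{eq:sob}, since $J\in L^1$. Combining the last display with \eqref{eq:sob} and absorbing the lower power proves the first bound. The second follows from the trace and H\"older inequalities.

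For every $\delta>0$ we have $|r-s|\le\delta+C_\delta|\phi(r)-\phi(s)|$. So spatial translates of $u$ are uniformly close in $L^1$. Since $\de_tu=-\dv J$, each spatial mollification of $u$ is bounded in $W^{1,1}$ in space and time, away from $\de U$. With equi-integrability, this gives compactness.
\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{thm:limit}}

For $N\ge1$, let $S_N$ be smooth, equal to $0$ on $(-\infty,N]$ and to $1$ on $[2N,\infty)$, with $0\le S_N'\le2/N$. Define $u^\sharp$ with $S=S_N$, and put $u^\flat=u-u^\sharp$ and $J^\flat=(1-S_N(\mu))J$. By \eqref{eq:trunc},
\begin{equation}\label{eq:super}
\de_tu^\flat+\dv J^\flat\ge-Cu/N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Lemma \ref{lem:local} with $U=\Omega$. Along a subsequence, $u_k\to u$ and $\phi(u_k)\to\phi(u)$ in $L^1(\Omega_T)$. Also $J_k\rightharpoonup J$ in $L^q(\Omega_T)$, where $-J$ is the field multiplying $\nabla\eta$ in \eqref{eq:limit}. Define the distribution $\nu$ by \eqref{eq:limit}. It is supported in $\de\Omega\times[0,T)$, and we must show that it is non-negative.

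Choose competitors $\chi_k$ with energies $\eps_k\to0$, and test \eqref{eq:super} with $\chi_k^2\eta$, where $\eta\ge0$. By \eqref{eq:h}, we have $u_k^\flat\le C_Ne^{-V_k}$. On $\{\mu_k\le2N\}$ we also have
\[
u_k(1+\mu_k^2)\le C_Ne^{\mu_k-V_k}(1+\mu_k^2)\le C_Ne^{-V_k}.
\]
Moreover $\int_{Q_T}D_k/(1+\mu_k^2)\le C$, by \eqref{eq:trunc} with $S=\arctan$. Hence
\[
\int_0^T\int_{\Omega^c}\big[\chi_k^2u_k^\flat+|J_k^\flat|(\chi_k+|\nabla\chi_k|)\big]\le C_N\sqrt{\eps_k}.
\]
The exterior initial term has a favourable sign. We conclude that
\[
-\int_\Omega u_k^\flat(0)\eta(0)-\int_{\Omega_T}\big(u_k^\flat\de_t\eta+J_k^\flat\cdot\nabla\eta\big)\ge-\frac{C_\eta}N-C_{N,\eta}\sqrt{\eps_k}.
\]
By Lemma \ref{lem:local}, $u_k^\flat-u_k$ and $J_k^\flat-J_k$ tend to zero in $L^1(\Omega_T)$ as $N\to\infty$, uniformly in $k$. Similarly $u_k^\flat(0)\to u_0$ in $L^1(\Omega)$. Letting $k\to\infty$ and then $N\to\infty$ gives $\nu\ge0$.

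So $\nu$ is a measure. For $\eta\in C^1(\overline\Omega)$ and a.e.\ $t$, \eqref{eq:limit} yields
\begin{equation}\label{eq:slice}
\Big|\int_\Omega\eta u(t)-\int_\Omega\eta u_0-\int_{\de\Omega\times[0,t]}\eta\,d\nu\Big|\le C\|\nabla\eta\|_\infty t^\beta.
\end{equation}
Taking $\eta=1$ shows that the exterior mass of $u_k$ converges in $L^1(0,T)$ to $M_e-\nu(\de\Omega\times[0,t])$. The bounds on $\nu$ and $\mathbf b$ follow.
\end{proof}

\section{Initial mass outside the domain}\label{sec:ext}

We now prove Theorem \ref{thm:ext}. Write $L_k=\{0<\dist(x,\Omega)<1/k\}$ and $O_k=\{\dist(x,\Omega)>1/k\}$. For a fixed large $R$ and all large $k$, the sets $O_k\cap B_R$ are uniformly bi-Lipschitz images of $\Omega^c\cap B_R$.

\begin{lem}[The transition layer]\label{lem:layer}
Let $V_k$ be given by \eqref{eq:ramp} with $\zeta_k=k\Phi$, where $\Phi$ is a profile or $\Phi\equiv1$. For large $k$, with constants depending on $\Phi$,
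\[
\int_{Q_T}D_k\le Ck,\quad\int_0^T\!\!\int_{L_k}u_k\le\frac C{k^2},\quad\int_0^T\!\!\int_{L_k}|J_k|\le\frac C{\sqrt k},\quad\int_0^t\!\int_{\de O_k}\phi(u_k)\le Ct^\beta+\frac C{\sqrt k}.
\]
\end{lem}

\begin{proof}
The first bound is \eqref{eq:diss}. In $L_k$, the derivative of $V_k$ along normals is at least $k^2-Ck$. Hence
\begin{equation}\label{eq:normal}
\de_n\phi(u_k)+\tfrac12k^2u_k\le|J_k|.
\end{equation}
Integrating along normals and using Lemma \ref{lem:local} in $\Omega$, we get
\[
\int_0^t\int_{\de O_k}\phi(u_k)+k^2\int_0^t\int_{L_k}u_k\le Ct^\beta+C\int_0^t\int_{L_k}|J_k|.
\]
The last integral is at most $(Ck\int_0^t\int_{L_k}u_k)^{1/2}$. The remaining bounds follow by Young's inequality.
\end{proof}

\subsection{Bounded exterior forces}

\begin{proof}[Proof of Theorem \ref{thm:ext}(a)]
Let $\eta\in C_c^\infty(\Omega^c)$ with $0\le\eta\le1$. Apply Lemma \ref{lem:local} in finitely many balls covering its support. This gives $\int\eta u_k(t)\ge\int\eta u_0-C_\eta t^\beta$. Therefore $\MM(\de\Omega)\le M_e-\int\eta u_0$. Now let $\eta\uparrow\one_{\Omega^c}$.
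\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}(b)]
Lemma \ref{lem:local} applies uniformly in $\Omega$ and in the components of $O_k\cap B_R$. By Lemma \ref{lem:layer}, the mass and the flux in $L_k$ vanish in the limit. Along a subsequence, $u_k$ therefore converges strongly and $J_k$ weakly in $L^1_{loc}(\RR^d\times[0,T])$. Moreover
\[
\|\nabla W*(u_k\one_{\{|x|>R\}})\|_{L^1(B_r)}\le M\int_{\{|x|>R-r\}}|\nabla W|.
\]
So $\nabla W*u_k\to\nabla W*u$ boundedly and locally in measure. This identifies $J$ and gives the equation.

For the trace, let $f_k=\min\{\phi(u_k),1\}\le Cu_k$. By \eqref{eq:normal}, $\de_nf_k\le|J_k|$ in $L_k$. Hence
\[
\int_0^T\int_{\de O_k}f_k\le C\int_0^T\int_{L_k}(ku_k+|J_k|)\le Ck^{-1/2}.
\]
The uniform $L^q$ bound on $\nabla f_k$ in $O_k\cap B_R$ now gives, for small $r$,
\[
\frac1r\int_0^T\int_{\{1/k<\dist(x,\Omega)<r\}}f_k\le Ck^{-1/2}+Cr^\beta.
\]
Let $k\to\infty$ and then $r\to0$.
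\end{proof}

\subsection{Steep exterior potentials}

Let $\Phi$ be a profile, and let $\mathsf t(x)$ be the time of arrival at $\de\Omega$ from $x\in G$. Since $\de_n\Phi>0$, the flow of $\nabla\Phi$ is a $C^2$ diffeomorphism from $[0,\infty)\times\de\Omega$ onto $G\cup\de\Omega$, with inverse $(\mathsf t,\pi)$. For smooth $\psi\ge0$ and $\delta>0$, define
\begin{equation}\label{eq:eta}
\eta=\psi(\pi)(1-\delta\mathsf t)_+^3\ \text{ in }G,\qquad\eta=0\ \text{ in }\Omega^c\setminus G.
\end{equation}
This extends to a non-negative function in $C_c^2(\RR^d)$, equal to $\psi$ on $\de\Omega$. In $\Omega^c$ it satisfies
\begin{equation}\label{eq:drift}
\delta\eta\le-\nabla\Phi\cdot\nabla\eta\le3\delta\|\psi\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ext}(c)]
Fix this $\eta$ and a large ball $B_R$ containing its support. Constants may depend on $\eta$ and $\Phi$. Fix $A\ge1$ and put $t_k=A/k$.

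\emph{Step 1: the initial layer.} In $O_k\cap B_R$ we have $|\nabla\phi(u_k)|\le|J_k|+Cku_k$. Since $\int D_k\le Ck$, it follows that
\[
\int_0^{t_k}\int_{O_k\cap B_R}|\nabla\phi(u_k)|\le CA.
\]
By \eqref{eq:sob}, the integral of $u_k^{m+1/d}$ over the same set is bounded. As $t_k\to0$, H\"older's inequality shows that the integral of $\phi(u_k)$ tends to zero. Integration by parts and Lemma \ref{lem:layer} then give $\int_0^t\int_{O_k}\nabla\phi(u_k)\cdot\nabla\eta\to0$, uniformly for $t\le t_k$. The interaction term and the fluxes in $\Omega$ and $L_k$ also vanish on this interval. Using \eqref{eq:drift}, we find
\begin{equation}\label{eq:fast}
\int\eta u_k(t)\ge\int\eta u_0+\delta k\int_0^t\int_{O_k}\eta u_k-o(1),\qquad t\le t_k.
\end{equation}

Take $N=k/4$ in the definitions of $u_k^\sharp$ and $u_k^\flat$. We claim that $k\int_0^{t_k}\int\eta u_k^\sharp\le C$ for large $k$, with $C$ independent of $A$. In $O_k$ this follows from \eqref{eq:fast}, and in $L_k$ from Lemma \ref{lem:layer}. In $\Omega$ it follows from Lemma \ref{lem:local}, because $ku_k^\sharp\le Cu_kh(u_k)_+$ there. Consequently there is $s_k\le t_k$ with
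\[
\int\eta u_k^\flat(s_k)\ge\int\eta u_0-C/A-o(1).
\]

\emph{Step 2: later times.} In $O_k$, the inequality $\mu_k\le k/2$ forces $u_k\le Ce^{-k/2}$, by \eqref{eq:h}. Hence $u_k^\flat\le Ce^{-k/2}$ and $|J_k^\flat|\le Ce^{-k/4}\sqrt{D_k}$ there. Together with Lemma \ref{lem:layer}, this shows that $u_k^\flat$ and $J_k^\flat$ tend to zero in $L^1((B_R\setminus\Omega)\times(0,T))$.

Test \eqref{eq:super} with $\eta$ on $(s_k,t)$ and pass to the limit. For a.e.\ $t$ we obtain
\[
\int_\Omega\eta u(t)\ge\int_{\RR^d}\eta u_0-C/A-Ct^\beta.
\]
Let $A\to\infty$ and $t\to0$. By \eqref{eq:slice}, $\int\psi\,d\MM\ge\int_{\Omega^c}\eta u_0$. Letting $\delta\to0$ gives $\MM\ge\MM_\Phi$. If $\MM_\Phi$ has mass $M_e$, then equality holds, because $\MM(\de\Omega)\le M_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}(d)]
Suppose that capture is instantaneous. Choose a smooth $\eta$ that equals $1$ on a component $O$ of $\Omega^c$ and $0$ on the others. Its gradient vanishes outside $\Omega$, so $|\int\eta(u_k(t)-u_0)|\le Ct^\beta$. Let $k\to\infty$ and compare with \eqref{eq:slice} as $t\to0$. This gives \eqref{eq:balance}.

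For the converse, we first construct profiles $\Phi_j$ with $\MM_{\Phi_j}\rightharpoonup\MM_*$. Choose positive $g_j\in C^1(\de\Omega)$ converging weakly to $\MM_*$, and large radii $R_j\to\infty$. On each component of $U_j=\Omega^c\cap B_{R_j}$, let $f_j$ be $u_0$ plus the constant that makes the problem
\[
-\Delta\Psi_j=f_j\ \text{ in }U_j,\qquad\de_n\Psi_j=g_j\ \text{ on }\de\Omega,\qquad\de_r\Psi_j=0\ \text{ on }\de B_{R_j}
\]
solvable. By \eqref{eq:balance}, $f_j\one_{U_j}\to u_0$ in $L^1(\Omega^c)$. The solution belongs to $W^{2,p}(U_j)$ for $p>d$, and we approximate it in that space by a smooth function $\Phi_j$. We can arrange that $\de_n\Phi_j>0$ on $\de\Omega$ and
\[
\|\Delta\Phi_j+f_j\|_{L^1(U_j)}+\|\de_n\Phi_j-g_j\|_{L^1(\de\Omega)}+\|\de_r\Phi_j\|_{L^1(\de B_{R_j})}\le1/j.
\]
After adding a constant and extending, $\Phi_j$ is a profile that equals $|x|^2$ for large $|x|$.

Let $\eta$ be given by \eqref{eq:eta} for this profile. Green's formula reads
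\[
-\int_{U_j}\eta\Delta\Phi_j=\int_{U_j}\nabla\Phi_j\cdot\nabla\eta+\int_{\de\Omega}\psi\,\de_n\Phi_j-\int_{\de B_{R_j}}\eta\,\de_r\Phi_j.
\]
By \eqref{eq:drift}, the first term on the right vanishes as $\delta\to0$. Hence
\[
\Big|\int\psi\,d\MM_{\Phi_j}-\int_{\de\Omega}\psi g_j\Big|\le\big(1/j+\|f_j\one_{U_j}-u_0\|_{L^1(\Omega^c)}\big)\|\psi\|_\infty,
\]
and so $\MM_{\Phi_j}\rightharpoonup\MM_*$.

Now fix $j$, a time $t\in(0,T)$, and any non-negative $\eta\in C^1(\overline\Omega)$. By part (c), Theorem \ref{thm:limit} and \eqref{eq:slice}, every solution with $\zeta_k=k\Phi_j$ and $k$ large enough satisfies
\[
\frac1t\int_0^t\int_\Omega\eta u_k\ge\int_\Omega\eta u_0+\int\eta\,d\MM_{\Phi_j}-C\|\nabla\eta\|_\infty t^\beta-\frac1j.
\]
The constant comes from \eqref{eq:slice} and does not depend on $j$. Choose $j(k)\to\infty$ so slowly that $k\Phi_{j(k)}\ge|x|^2$ for large $k$, and that the last inequality eventually holds with $j=j(k)$ for each $\eta$ in a countable dense set and each $t=T/i$, $i\ge2$. Then every limit for $\zeta_k=k\Phi_{j(k)}$ has $\MM\ge\MM_*$. Since $\MM_*$ has mass $M_e$, we conclude that $\MM=\MM_*$.
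\end{proof}

\end{document}
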